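\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\cala{{\cal A}}
\def\fracg{{\mathfrak g}}
\def\K{{\mathbb K}}

\newtheorem{theorem}{THEOREM}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\large\bf YANG-MILLS ALGEBRA AND PRINCIPAL SYMBOLS}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Connes and Dubois-Violette that the cubic Yang-Mills algebra is Koszul of global dimension 3 and is Gorenstein. For the Poincar\'e-Birkhoff-Witt filtration, the symbol of the matrix of relations is the Maxwell matrix, whose kernel consists of the pure gauges. An induction on the order lifts this fact to the algebra, and the theorem follows. The proof holds in every dimension $s+1\geq 2$ and for every signature. Symbols also settle the case of the quadratic self-duality algebra.
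\end{abstract}

\section{Introduction}

The purpose of this note is to derive the homological properties of the Yang-Mills algebra from a divisibility argument for commutative polynomials.\\

We fix an integer $s\geq 1$, a field $\K$ of characteristic different from 2 and an invertible symmetric matrix $(g_{\mu\nu})$ over $\K$, with inverse $(g^{\mu\nu})$. Greek indices run from $0$ to $s$, are raised and lowered with $g$, and are summed when repeated. The Yang-Mills algebra $\cala$ has generators $\nabla_\lambda$ of degree 1 and relations
\[
g^{\lambda\mu}[\nabla_\lambda,[\nabla_\mu,\nabla_\nu]]=0 .
\]
The setting of \cite{CD} is $\K=\mathbb C$ with $g$ real.\\

Theorem 1 of \cite{CD} states that $\cala$ is Koszul of global dimension 3 and is Gorenstein. Its content is the exactness of a complex of length 3, the sequence (\ref{res}) below. That paper computes the dual algebra $\cala^!$ and exhibits the complex, but does not detail the exactness at the two leftmost terms, which is the delicate point. Movshev and Schwarz \cite{MS} obtain the homology of $\cala$ by presenting it as the crossed product of a one-relator algebra by a derivation. Kriegk and Van den Bergh \cite[\S 6.3]{KV} show that the relations are confluent, hence distributive, so that a criterion of Berger \cite{Be} gives the Koszul property. Chenavier \cite{Ch} builds contracting homotopies from confluence, and Herscovich \cite[\S 3]{He} constructs the resolution for the supersymmetric extensions of $\cala$.\\

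The ideas closest to those used here are in \cite{MS} and in the work of Herscovich and Solotar \cite{HS}. The idea of filtering $\cala$ so that the $\nabla_\lambda$ become commuting variables is due to \cite{MS} (see also \cite[\S 3]{HS}). The kernel of the Maxwell matrix over a polynomial ring is computed in the proof of \cite[Proposition 3.5]{HS}, following \cite{MS}; in \cite{HS} the resolution is taken as known and the computation gives a homology group. Lifting exactness from symbols is the classical way of treating the Chevalley-Eilenberg resolution \cite[XIII.7]{CE}.\\

The observation of this note is that the ordinary filtration of an enveloping algebra turns this commutative computation directly into a proof of the theorem. The complex of symbols is not a resolution, but it is exact at the two delicate places, and at the other places the original complex is exact by definition. Thus no overlaps of relations, presentation of a subalgebra, spectral sequence or prior knowledge of $\cala^!$ are needed. The only theorem we quote is that of Poincar\'e-Birkhoff-Witt.\\

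Section 2 contains the symbol argument, Section 3 deduces the theorem and Section 4 treats the self-duality algebra. The definitions and two elementary general facts, with their proofs, are collected in an appendix.

\section{The cubic Yang-Mills algebra and its symbols}

Let $E=\oplus_\lambda\K\nabla_\lambda$. In the tensor algebra $T(E)$ set $\Delta=\nabla^\lambda\nabla_\lambda$ and
\begin{align*}
r^\mu&=[\nabla_\lambda,[\nabla^\lambda,\nabla^\mu]]=\Delta\nabla^\mu+\nabla^\mu\Delta-2\nabla^\lambda\nabla^\mu\nabla_\lambda,\\
M^{\mu\nu}&=g^{\mu\nu}\Delta+\nabla^\mu\nabla^\nu-2\nabla^\nu\nabla^\mu .
\end{align*}
Then $\cala=T(E)/(R)$, where $R\subset E^{\otimes 3}$ is the span of the $r^\mu$. The matrix $M$ is that of \cite{CD}, and one reads off the identities
\begin{equation}
M^{\mu\nu}\nabla_\nu=r^\mu,\qquad \nabla_\mu M^{\mu\nu}=r^\nu \qquad\mbox{in } T(E).
\label{id}
\end{equation}

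Since the $r^\mu$ are Lie polynomials, $\cala$ is the enveloping algebra of the Lie algebra $\fracg$ with the same presentation. Let $F_p\subset\cala$ be the span of the products of at most $p$ elements of $\fracg$, with $F_0=\K$ and $F_{-1}=0$. The Poincar\'e-Birkhoff-Witt theorem \cite[I, \S 2.7]{Bo} says that $\oplus_p F_p/F_{p-1}$ is the symmetric algebra $S(\fracg)$. In other words there are surjective linear maps
\[
\sigma_p:F_p\rightarrow S^p(\fracg),\qquad \ker\sigma_p=F_{p-1},\qquad \sigma_{p+q}(ab)=\sigma_p(a)\sigma_q(b)
\]
for $a\in F_p$, $b\in F_q$, with $\sigma_1$ the identity on $\fracg$. In particular $\cala$ is a domain.

The $\nabla_\lambda$ are linearly independent in $\fracg$ because the relations are cubic. Their symbols $\xi_\lambda=\sigma_1(\nabla_\lambda)$ can therefore be taken among the indeterminates of the polynomial ring $S(\fracg)$. The symbol of $M$ is the {\sl Maxwell matrix}
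\begin{equation}
\sigma_2(M^{\mu\nu})=g^{\mu\nu}Q-\xi^\mu\xi^\nu,\qquad Q=\xi^\lambda\xi_\lambda\neq 0 .
\label{max}
\end{equation}

\begin{proposition}
If $a_0,\dots,a_s\in\cala$ satisfy $a_\mu M^{\mu\nu}=0$ for all $\nu$, there is a unique $b\in\cala$ such that $a_\mu=b\nabla_\mu$ for all $\mu$.
\end{proposition}

\noindent\underbar{Proof}. Uniqueness holds because $\cala$ is a domain. For existence we use induction on an integer $p$ such that all the $a_\mu$ lie in $F_p$, the case $p=-1$ being trivial. Put $\alpha_\mu=\sigma_p(a_\mu)$. Applying $\sigma_{p+2}$ to the hypothesis and using (\ref{max}) gives
\[
Q\,\alpha_\nu=(\alpha_\mu\xi^\mu)\,\xi_\nu .
\]
Hence $Q(\alpha_\nu\xi_0-\alpha_0\xi_\nu)=0$, that is $\alpha_\nu\xi_0=\alpha_0\xi_\nu$ for all $\nu$. The case $\nu=1$ shows that $\xi_0$ divides $\alpha_0$. So $\alpha_0=\beta\xi_0$, and then $\alpha_\nu=\beta\xi_\nu$ for all $\nu$. Choose $c\in F_{p-1}$ with $\sigma_{p-1}(c)=\beta$ (for $p=0$ one has $\beta=0$ and $c=0$). The elements $a_\mu-c\nabla_\mu$ lie in $F_{p-1}$, and they again satisfy the hypothesis by (\ref{id}). The induction hypothesis applies to them, which completes the proof. $\square$\\

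The same statement yields the spaces $W_n=(\cala^!_n)^\ast$ out of which the Koszul complex is built (see the appendix).

\begin{proposition}
The $r^\mu$ form a basis of $W_3=R$, the element $w=\nabla_\mu\otimes r^\mu$ is a basis of $W_4$, and $W_n=0$ for $n\geq 5$.
\end{proposition}

\noindent\underbar{Proof}. If $c_\mu r^\mu=0$ with $c_\mu\in\K$, then $c_\mu M^{\mu\nu}=0$ by (\ref{id}). So $c_\mu=b\nabla_\mu$, which forces $c_\mu=0$ for degree reasons.

An element $e_\mu\otimes r^\mu=e_\mu\otimes M^{\mu\nu}\otimes\nabla_\nu$ of $E\otimes R$ lies in $R\otimes E$ if and only if $e_\mu M^{\mu\nu}=0$ in $\cala$ for all $\nu$. By Proposition 1 and (\ref{id}), this means that $e_\mu=b\nabla_\mu$ with $b\in\K$. Thus $W_4=\K w$.

An element of $W_5$ can now be written both as $e\otimes w$ and as $w\otimes e'$, with $e,e'\in E$. In $E\otimes E^{\otimes 4}$ the first tensor has rank at most 1, while the second, $\nabla_\mu\otimes(r^\mu\otimes e')$, has rank $s+1\geq 2$ unless $e'=0$. So $W_5=0$, and the higher $W_n$ vanish with it. $\square$

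\section{Homological properties}

By Proposition 2 and (\ref{id}), in the bases $w$, $(r^\mu)$, $(\nabla_\nu)$ and $1$, the augmented Koszul complex of $\cala$ is
\begin{equation}
0\rightarrow\cala\stackrel{\nabla^t}{\longrightarrow}\cala^{s+1}\stackrel{M}{\longrightarrow}\cala^{s+1}\stackrel{\nabla}{\longrightarrow}\cala\rightarrow\K\rightarrow 0 .
\label{res}
\end{equation}
The three labelled maps are $b\mapsto(b\nabla_\mu)$, $(a_\mu)\mapsto(a_\mu M^{\mu\nu})$ and $(c^\nu)\mapsto c^\nu\nabla_\nu$.

\begin{theorem}[\cite{CD}]
The algebra $\cala$ is Koszul, it is Gorenstein, and its global dimension is 3.
\end{theorem}

\noindent\underbar{Proof}. Proposition 1 says that (\ref{res}) is exact at its two leftmost terms. Exactness at the other terms holds for any algebra given by homogeneous relations (fact (A) of the appendix). So $\cala$ is Koszul.

Applying $\mathrm{Hom}_\cala(\bullet,\cala)$ to this resolution of $\K$ gives the complex of right modules
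\[
0\rightarrow\cala\rightarrow\cala^{s+1}\rightarrow\cala^{s+1}\rightarrow\cala\rightarrow 0
\]
with maps $b\mapsto(\nabla_\nu b)$, $(a_\nu)\mapsto(M^{\mu\nu}a_\nu)$ and $(c^\mu)\mapsto\nabla_\mu c^\mu$. Let $\tau$ be the anti-automorphism of $T(E)$ which reverses words. It fixes each $r^\mu$, so it descends to $\cala$, and $\tau(M^{\mu\nu})=M^{\nu\mu}$. Applied componentwise, $\tau$ therefore turns the three maps above into the three maps of (\ref{res}). Hence the dual complex has no cohomology in degrees $0,1,2$, and its cohomology in degree 3 is the trivial right module $\K$. So $\cala$ is Gorenstein.

By fact (B) of the appendix, every left $\cala$-module has a free resolution of length at most 3, and we have just seen that $\mathrm{Ext}^3_\cala(\K,\cala)\neq 0$. So the left global dimension is 3, and by $\tau$ so is the right one. $\square$\\

The four free modules in (\ref{res}) are generated in degrees $4,3,1,0$. Taking the Euler characteristic in each degree recovers the formula of \cite{CD} for the Poincar\'e series.

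\begin{corollary}
One has $\sum_n\dim(\cala_n)\,t^n=\big(1-(s+1)t+(s+1)t^3-t^4\big)^{-1}$.
\end{corollary}

\section{The self-duality algebra}

Take $s=3$ and let $\cala^{(+)}$ be defined by the relations $[\nabla_0,\nabla_k]=[\nabla_\ell,\nabla_m]$, where $(k,\ell,m)$ runs over the cyclic permutations of $(1,2,3)$. This is again an enveloping algebra, so symbols are available as in Section 2. As in \cite{CD}, the relations read $N\nabla=0$, where $\nabla$ is the column of generators and
\[
N=\begin{pmatrix}
-\nabla_1&\nabla_0&\nabla_3&-\nabla_2\\
-\nabla_2&-\nabla_3&\nabla_0&\nabla_1\\
-\nabla_3&\nabla_2&-\nabla_1&\nabla_0
\end{pmatrix}.
\]

\begin{theorem}[\cite{CD}]
The algebra $\cala^{(+)}$ is Koszul and has global dimension 2.
\end{theorem}

\noindent\underbar{Proof}. The last three columns of $\sigma_1(N)$ have determinant $\xi_0(\xi_0^2+\xi_1^2+\xi_2^2+\xi_3^2)\neq 0$. So if a row $a$ with entries in $F_p$ satisfies $aN=0$, then $\sigma_p(a)=0$, and $a=0$ by induction on $p$. Together with (A), this shows that
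\[
0\rightarrow(\cala^{(+)})^3\stackrel{N}{\longrightarrow}(\cala^{(+)})^4\stackrel{\nabla}{\longrightarrow}\cala^{(+)}\rightarrow\K\rightarrow 0
\]
is exact. The kernel of $N$ on rows of degree 1 is the space $W_3$ of $\cala^{(+)}$, which therefore vanishes. So this sequence is the augmented Koszul complex. It gives $\mathrm{Ext}^2(\K,\K)=\K^3$, and the global dimension is 2 by (B). $\square$

\section*{Appendix}

We recall the definitions of \cite{Be}, \cite{BDW} and \cite{CD}. Let $\cala=T(E)/(R)$ with $E$ finite-dimensional and $R\subset E^{\otimes k}$, $k\geq 2$. The vector space dual to the component $\cala^!_n$ of the dual algebra is $W_n=E^{\otimes n}$ for $n<k$, and
\[
W_n=\bigcap_{i+k+j=n}E^{\otimes i}\otimes R\otimes E^{\otimes j}\qquad\mbox{for } n\geq k .
\]
Let $d:\cala\otimes W_n\rightarrow\cala\otimes W_{n-1}$ be induced by $a\otimes e_1\otimes\dots\otimes e_n\mapsto ae_1\otimes e_2\otimes\dots\otimes e_n$. The {\sl Koszul complex} is
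\[
\cdots\stackrel{d}{\longrightarrow}\cala\otimes W_{2k}\stackrel{d^{k-1}}{\longrightarrow}\cala\otimes W_{k+1}\stackrel{d}{\longrightarrow}\cala\otimes W_k\stackrel{d^{k-1}}{\longrightarrow}\cala\otimes W_1\stackrel{d}{\longrightarrow}\cala\rightarrow 0 .
\]
The algebra is {\sl Koszul} if this complex resolves the trivial module $\K$. A Koszul algebra whose Koszul complex has length $D$ is {\sl Gorenstein} if the complex obtained by applying $\mathrm{Hom}_\cala(\bullet,\cala)$ has cohomology $\K$ in degree $D$ and none elsewhere.\\

The following two standard facts were used.\\

\noindent (A) {\sl The sequence $\cala\otimes R\rightarrow\cala\otimes E\rightarrow\cala\rightarrow\K\rightarrow 0$ is exact.}

Indeed the ideal $I=(R)$ satisfies $I=I\otimes E+T(E)\otimes R$. So the augmentation ideal $(T(E)\otimes E)/I$ of $\cala$ is the quotient of $\cala\otimes E$ by the image of $\cala\otimes R$.\\

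\noindent (B) {\sl If $\cala$ is an enveloping algebra and $\K$ has a free resolution $P_\bullet$ of length $D$, then every module $V$ has a free resolution of length at most $D$.}

Indeed $P_\bullet\otimes V$, with the diagonal action, resolves $V$. Its terms are free because, in Sweedler's notation, $a\otimes v\mapsto a_{(1)}\otimes a_{(2)}v$ is an isomorphism from the free module $\cala\otimes V$ onto $\cala\otimes V$ with the diagonal action. The inverse is $a\otimes v\mapsto a_{(1)}\otimes\kappa(a_{(2)})v$, where $\kappa$ is the antipode. The argument applies equally in the graded category.

\end{document}
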